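\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ext}{\operatorname{e}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bv}[1]{\Vert #1\Vert}

\title[Pseudocompact spaces with small extent]{First countable pseudocompact spaces\\ with small extent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is \emph{P-NC} if it is pseudocompact but not countably compact.
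In 1984 van Douwen asked whether ZFC yields a first countable P-NC space with
countable extent. Such spaces were known to exist if $\mf b=\omega_1$ or
$\mf b=\mf c$. He also asked about the least cardinality of a first countable
P-NC space. We prove the following.
\begin{enumerate}[(1)]
\item In ZFC, there is a locally compact, first countable P-NC space with extent
at most $\omega_1$.
\item If $\mf b<\aleph_\omega$, or if there is no inner model with a measurable
cardinal, then there is such a space with countable extent.
\item Relative to a measurable cardinal, it is consistent that every first
countable P-NC space has more than $\mf b$ points.
\end{enumerate}
By (2), a negative answer to van Douwen's question on the extent would require
large cardinals. It remains open whether the hypotheses of (2) can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A Tychonoff space is \emph{pseudocompact} if all of its continuous real-valued
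functions are bounded. For Tychonoff spaces this is the same as being
\emph{feebly compact}, which means that every sequence of non-empty open sets has a
cluster point. Following Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSSz}, we write
\emph{P-NC} for ``pseudocompact, but not countably compact''.

Each of the two textbook P-NC spaces owes something to an uncountable object. A
$\Psi$-space has an uncountable closed discrete subset, and the Tychonoff plank has
points of uncountable character. Van Douwen \cite[Question 12.6]{vD} asked whether
both features can be avoided:
\begin{quote}
\emph{Is there, in ZFC, a first countable P-NC space with countable extent?}
\end{quote}
He constructed one from $\mf b=\mf c$ \cite[Example 13.3]{vD}, and Nyikos constructed
one from $\mf b=\omega_1$ (see \cite[Notes to Section 13]{vD}). This question was the
starting point of \cite{JSSz}, where CH is used to get an example which even has
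countable spread. We know of no earlier general result for the case
$\omega_1<\mf b<\mf c$, and of no earlier ZFC bound on the extent better than the
value $\mf a$ provided by a $\Psi$-space.

In Section \ref{sc:zfc} we show that one can always come within one cardinal of
the goal.

\begin{theorem}\label{tm:A}
There is a locally compact, first countable P-NC space $X$ with $\ext(X)\le\omega_1$.
\end{theorem}

In Section \ref{sc:kurepa} we reach countable extent under a hypothesis which puts no
restriction on the position of $\mf b$ relative to $\mf c$.

\begin{theorem}\label{tm:B}
If $\mf b<\aleph_\omega$, or if there is no inner model with a measurable cardinal,
then there is a locally compact, first countable P-NC space $X$ with
$\ext(X)=\omega$.
\end{theorem}

Since $\mf b$ is regular, this and van Douwen's example give the following.

\begin{corollary}\label{cor:B}
If there is no first countable P-NC space with countable extent, then
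$\aleph_\omega<\mf b<\mf c$ and there is an inner model with a measurable cardinal.
\end{corollary}

Thus we do not settle van Douwen's question outright. But the answer is positive
in $L$ and in all of its forcing extensions, whatever the values of $\mf b$ and
$\mf c$, and the consistency of a negative answer cannot be proved from the
consistency of ZFC alone.

Van Douwen's companion question \cite[Question 12.5]{vD} is about the least
cardinality of a first countable P-NC space. This cardinal lies between $\mf b$ and
$\mf a$, and \cite[Problem 5.2]{JSSz} asks whether ZFC gives a regular, feebly compact,
first countable space of size $\mf b$ which is not countably compact. In Section
\ref{sc:size} we give a negative answer, modulo a measurable cardinal.

\begin{theorem}\label{tm:C}
If it is consistent that there is a measurable cardinal, then it is consistent that
every regular, feebly compact, first countable space of cardinality at most $\mf b$
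is countably compact.
\end{theorem}

Our two examples are not separable, and this is what makes the constructions work.
A sequence of open sets is given a cluster point by first shrinking its terms to open
sets reserved for that purpose. This device is familiar from other constructions of
pseudocompact spaces, see \cite{Wa} and \cite[Section 3]{JSSz}. For Theorem \ref{tm:A}
we combine it with van Douwen's method of refining a metric topology \cite{vD2}. The
way we control the interaction of the $\omega_1$ levels of that space is
reminiscent of the splitting trees of Balcar, Do\v{c}k\'alkov\'a and Simon \cite{BDS}.
For Theorem \ref{tm:B} we use cofinal Kurepa families. Their connection with large,
locally compact, $\omega$-bounded spaces is well known \cite{JNW,Ny,To}; our task is to
attach such a space to a non-countably compact one so that the result is
pseudocompact. Theorem \ref{tm:C} adapts Shelah's ultrapower argument for the
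consistency of $\mf d<\mf a$ \cite{Sh}.

\subsection*{Notions and notations}
All spaces are Hausdorff. The \emph{extent} $\ext(X)$ is $\omega$ plus the supremum
of the sizes of the closed discrete subsets of $X$. A space is
\emph{$\omega$-bounded} if its countable subsets have compact closures. A point is a
\emph{cluster point} of a sequence of sets if each of its neighborhoods meets
infinitely many terms of the sequence. We write $S=^*S'$ if $S\triangle S'$ is
finite, and $f\le^*g$ if $f(n)\le g(n)$ for all but finitely many $n$. The least size of
a $\le^*$-unbounded subset of $\omega^\omega$ is $\mf b$, and the least size of an
infinite maximal almost disjoint family on $\omega$ is $\mf a$.

\section{The common part of the two examples}\label{sc:common}

Let $L$ be an infinite set with $|L|\le\mf c$. We call its elements \emph{labels}.
Identify $L$ with a set of isolated points of the Alexandroff duplicate of the Cantor
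set, and let $A$ be its closure there. Then $A$ is a compact, first countable,
0-dimensional space, $L$ is a dense set of isolated points of $A$, and $A\ne L$. Put
\[
Y=A^\omega,\qquad W=\omega\times Y,\qquad T=L^{<\omega},
\]
where $\omega$ is discrete. The space $Y$ is compact, first countable and
0-dimensional. We call the sets $\{n\}\times Y$ the \emph{columns} of $W$; thus
$m\times Y$ is the union of the first $m$ columns. For $n\in\omega$ and $s\in T$ let
\[
[n,s]=\{n\}\times\{y\in Y: s\subset y\}.
\]
These sets are non-empty, compact and open, and they form a $\pi$-base of $W$.
Finally, fix $d\in Y$ with $d(0)\notin L$, and put $D=\omega\times\{d\}$. Observe that
$[n,s]\cap D=\emptyset$ whenever $s\neq\emptyset$.

\begin{lemma}\label{lm:criterion}
Let $X$ be a locally compact space which contains $W$ as a dense open subspace.
Assume that
\begin{enumerate}[(a)]
\item every point of $X\setm W$ has a neighborhood disjoint from $D$,
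\item if $a\subset\omega$ is infinite and $s_n\in T$ for $n\in a$, then
$\langle [n,s_n]:n\in a\rangle$ has a cluster point in $X$.
\end{enumerate}
Then $X$ is P-NC.
\end{lemma}

\begin{proof}
By (a), the infinite set $D$ is closed discrete in $X$. Given non-empty open sets
$U_k\subset X$ for $k<\omega$, choose $[n_k,s_k]\subset U_k$. If $n_k$ is constant on an
infinite set, then a compact column meets infinitely many $U_k$, so there is a cluster
point. Otherwise $k\mapsto n_k$ is injective on an infinite set, and (b) applies.
\end{proof}

\section{A P-NC space with extent at most $\omega_1$}\label{sc:zfc}

\begin{theorem}\label{tm:zfc}
There is a locally compact, first countable, 0-dimensional P-NC space $X$ with a
partition $X=W\cup\bigcup_{\gamma<\omega_1}Z_\gamma$ such that
\begin{enumerate}[(a)]
\item $W$ is $\sigma$-compact,
\item for each $\gamma<\omega_1$, every uncountable subset of $Z_\gamma$ has an
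accumulation point.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:A} from Theorem \ref{tm:zfc}]
A closed discrete set meets each of the $\omega_1$ pieces in a countable set.
\end{proof}

We begin with some preparation. In this section we use the objects of Section
\ref{sc:common} for $L=\omega_1\times2^\omega$. The \emph{level} of the label
$(\beta,r)$ is $\beta$. For $\alpha<\omega_1$ let $T_\alpha=(\alpha\times2^\omega)^{<\omega}$.
The sets
\[
[n,s\cat(\beta,r)],\quad\text{where } n\in\omega,\ s\in T_\alpha,\
\alpha\le\beta<\omega_1,\ r\in2^\omega,
\]
are pairwise disjoint. Let $O_\alpha$ be their union, and define
$\rho_\alpha:O_\alpha\to2^\omega$ to have the value $r$ on $[n,s\cat(\beta,r)]$. In
words, $\rho_\alpha$ reads off the real in the first label of level at least $\alpha$.
The following facts are immediate.
\begin{itemize}
\item $O_\alpha$ is open in $W$, it is disjoint from $D$, and $\rho_\alpha$ is continuous.
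\item If $\alpha\le\gamma$, then $O_\gamma\subset O_\alpha$, and $\rho_\alpha$ is
constant on $[n,s\cat(\gamma,r)]$ whenever $s\in T_\gamma$.
\end{itemize}

For $\alpha<\omega_1$ and $r\in2^\omega$ fix distinct objects $z_{\alpha,r}\notin W$. We
say that $z_{\alpha,r}$ has \emph{level} $\alpha$.

\begin{definition}\label{df:admissible}
A space $X$ is \emph{admissible} iff it consists of $W$ and some of the points
$z_{\alpha,r}$, and
\begin{enumerate}[(1)]
\item $X$ is locally compact, first countable and 0-dimensional, and $W$ is a dense
open subspace of $X$,
\item for each $\alpha<\omega_1$, the set
$O_\alpha(X)=O_\alpha\cup\{z_{\beta,r}\in X:\beta\ge\alpha\}$ is open in $X$,
\item for each $\alpha<\omega_1$, the map $\rho_\alpha$ has a continuous extension to
$O_\alpha(X)$, which takes the value $r$ at $z_{\alpha,r}$ whenever $z_{\alpha,r}\in X$.
\end{enumerate}
The extension in (3) is unique, because $O_\alpha$ is dense in $O_\alpha(X)$. We denote
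it by $\rho_\alpha$, too. An admissible space $X'$ \emph{extends} $X$ iff $X$ is an open
subspace of $X'$.
\end{definition}

Clearly $W$ itself is admissible.

\begin{lemma}\label{lm:limit}
Consider a chain of admissible spaces in which later members extend earlier ones.
Its union, with the topology generated by the open sets of the members, is
admissible and extends each member.
\end{lemma}

\begin{proof}
Each member is an open subspace of the union. Any two points lie in one member, so the
union is Hausdorff. It has a base of compact open sets, so it is locally compact and
0-dimensional. The remaining requirements are local.
\end{proof}

\begin{klemma}\label{lm:key}
Let $X$ be an admissible space with no point of level greater than $\gamma$, and let
$z_{\gamma,r}\notin X$. Assume that $U_m$, for $m<\omega$, are non-empty compact open
subsets of $O_\gamma(X)$ such that
\begin{enumerate}[(a)]
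\item $U_m\cap(m\times Y)=\emptyset$ for each $m$,
\item for each $\alpha\le\gamma$, the sets $\rho_\alpha[U_m]$ converge to a point
$t_\alpha\in2^\omega$, and $t_\gamma=r$,
\item if $\alpha<\gamma$ and $z_{\alpha,t_\alpha}\in X$, then $z_{\alpha,t_\alpha}$ is not a
cluster point of $\langle U_m:m<\omega\rangle$.
\end{enumerate}
Then $X$ has an admissible extension $X'=X\cup\{z_{\gamma,r}\}$ in which the sets $U_m$
converge to $z_{\gamma,r}$.
\end{klemma}

\begin{proof}
First we check that $\langle U_m:m<\omega\rangle$ has no cluster point in $X$. There is
none in $W$, by (a). Consider $z_{\alpha,q}\in X$. Then $\alpha\le\gamma$, so
$U_m\subset O_\alpha(X)$ for all $m$. If $q\ne t_\alpha$, take a clopen set
$C\subset2^\omega$ with $q\in C$ and $t_\alpha\notin C$. Then $\rho_\alpha^{-1}[C]$ is a
neighborhood of $z_{\alpha,q}$ in $X$, and by (b) it meets only finitely many $U_m$. If
$q=t_\alpha$, then $\alpha<\gamma$, because $z_{\gamma,r}\notin X$. So (c) applies.

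Let $X$ be an open subspace of $X'$, and let the sets
\[
\{z_{\gamma,r}\}\cup\bigcup_{m\ge k}U_m\qquad(k<\omega)
\]
form a neighborhood base at $z_{\gamma,r}$. These sets are compact and open, and $X'$ is
Hausdorff by the previous paragraph. Hence \ref{df:admissible}(1) holds. For
$\alpha\le\gamma$ these neighborhoods lie in $O_\alpha(X')$, and by (b) the definition
$\rho_\alpha(z_{\gamma,r})=t_\alpha$ extends $\rho_\alpha$ continuously. For $\alpha>\gamma$ we
have $O_\alpha(X')=O_\alpha$. So \ref{df:admissible}(2) and (3) hold as well.
\end{proof}

\begin{lemma}\label{lm:level}
Let $X$ be an admissible space with no point of level $\ge\gamma$. Then $X$ has an
admissible extension $X\cup Z_\gamma$, where all points of $Z_\gamma$ have level $\gamma$,
in which
\begin{enumerate}[(1)]
\item $\langle[n,s_n]:n\in a\rangle$ has a cluster point whenever $a\subset\omega$ is
infinite and $s_n\in T_\gamma$ for $n\in a$,
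\item every uncountable subset of $Z_\gamma$ has an accumulation point.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{task} we mean either a sequence $\langle s_n:n\in a\rangle$ as in (1), or a
countable set $B\subset2^\omega$ with uncountable closure. List the tasks in type
$\mf c$ so that each appears cofinally often. We define a chain
$\langle X^\xi:\xi\le\mf c\rangle$ of admissible spaces. Put $X^0=X$, and use Lemma
\ref{lm:limit} at limit stages. At each successor stage we add at most one point,
and it has level $\gamma$.

Suppose that $\xi<\mf c$ and $X^\xi$ is given. Call $r\in2^\omega$ \emph{used} if
$z_{\gamma,r}\in X^\xi$. Fewer than $\mf c$ reals are used.

\smallskip
\noindent\textbf{Case 1.} \emph{The $\xi$th task is $\langle s_n:n\in a\rangle$, and
$\langle[n,s_n]:n\in a\rangle$ has no cluster point in $X^\xi$.}

Pick an unused $r$. For each $\alpha\le\gamma$, the map $\rho_\alpha$ is constant on each
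set $[n,s_n\cat(\gamma,r)]$, and for $\alpha=\gamma$ its value is $r$. As $\gamma$ is
countable and $2^\omega$ is compact and metrizable, there are $n_0<n_1<\cdots$ in $a$
such that the sets
\[
U_m=[n_m,s_{n_m}\cat(\gamma,r)]
\]
satisfy \ref{lm:key}(b). Condition \ref{lm:key}(a) is clear, and \ref{lm:key}(c) holds
because $U_m\subset[n_m,s_{n_m}]$. Let $X^{\xi+1}$ be given by the Key Lemma. The new
point is a cluster point of $\langle[n,s_n]:n\in a\rangle$.

\smallskip
\noindent\textbf{Case 2.} \emph{The $\xi$th task is $B$, and all elements of $B$ are used.}

Since $|\overline B|=\mf c$, there is an unused $r\in\overline B$. Choose $q_m\in B$
converging to $r$, and put $x_m=z_{\gamma,q_m}$. Passing to a subsequence, we may assume
that for each $\alpha\le\gamma$ the points $\rho_\alpha(x_m)$ converge to some $t_\alpha$.
Here $t_\gamma=r$.

If $\alpha<\gamma$ and $z_{\alpha,t_\alpha}\in X$, let $N_\alpha$ be a compact neighborhood of
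$z_{\alpha,t_\alpha}$ in the open subspace $X$ of $X^\xi$. For all other $\alpha\le\gamma$
let $N_\alpha=\emptyset$. No $N_\alpha$ contains any $x_m$, because $x_m\notin X$. Write
$\gamma+1=\{\alpha_j:j<\omega\}$, possibly with repetitions, and fix a compatible metric
on $2^\omega$. Choose a compact open neighborhood $U_m\subset O_\gamma(X^\xi)$ of $x_m$
such that
\begin{itemize}
\item $U_m$ is disjoint from the compact set $(m\times Y)\cup\bigcup_{j\le m}N_{\alpha_j}$,
\item $\rho_{\alpha_j}[U_m]$ has diameter less than $2^{-m}$ for each $j\le m$.
\end{itemize}
Then \ref{lm:key}(a)--(c) hold. Let $X^{\xi+1}$ be given by the Key Lemma. The new point
is an accumulation point of $\{z_{\gamma,q}:q\in B\}$.

\smallskip
If neither case applies, put $X^{\xi+1}=X^\xi$.

Let $Z_\gamma=X^{\mf c}\setm X$. Cluster points and accumulation points persist in
extensions, so (1) holds. To check (2), let $E\subset Z_\gamma$ be uncountable, and let
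$B$ be a countable dense subset of $\{q:z_{\gamma,q}\in E\}$. Then $B$ is a task. Since
$\cf(\mf c)>\omega$, all elements of $B$ are used from some stage on. At a later
appearance of $B$, Case 2 gives $E$ an accumulation point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:zfc}]
Starting from $X_0=W$, define a chain $\langle X_\gamma:\gamma\le\omega_1\rangle$ of
admissible spaces. Obtain $X_{\gamma+1}=X_\gamma\cup Z_\gamma$ from Lemma \ref{lm:level},
and use Lemma \ref{lm:limit} at limits. Let $X=X_{\omega_1}$. Then (a) is clear and (b)
follows from \ref{lm:level}(2).

The open set $O_0(X)$ contains $X\setm W$ and is disjoint from $D$. Every countable
subset of $T$ is contained in some $T_\gamma$, so \ref{lm:level}(1) implies
\ref{lm:criterion}(b). Hence $X$ is P-NC by Lemma \ref{lm:criterion}.
\end{proof}

\section{P-NC spaces with countable extent}\label{sc:kurepa}

A family $\mc K$ of countable subsets of a set $L$ is a \emph{cofinal Kurepa family on
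$L$} iff for each countable $C\subset L$ some member of $\mc K$ contains $C$, and the
family of traces $\{K\cap C:K\in\mc K\}$ is countable.

\begin{theorem}\label{tm:kurepa}
If there is a cofinal Kurepa family on $\mf b$, then there is a locally compact, first
countable, 0-dimensional P-NC space $X=W\cup Z$ such that $W$ is $\sigma$-compact and
$Z$ is $\omega$-bounded.
\end{theorem}

To apply this we need the following known result. See \cite[Section 7.6]{To} and
\cite{Ny}; the formulation below can be found in \cite[Section 2]{Br}.

\begin{theorem}\label{tm:known}
Every uncountable set of cardinality less than $\aleph_\omega$ carries a cofinal Kurepa
family. If $0^\dagger$ does not exist, in particular if there is no inner model with a
measurable cardinal, then every uncountable set does.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:B} from Theorems \ref{tm:kurepa} and \ref{tm:known}]
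Either hypothesis gives a cofinal Kurepa family on $\mf b$. In the resulting space, a
closed discrete set meets $W$ in a countable set and $Z$ in a finite set.
\end{proof}

The proof of Theorem \ref{tm:kurepa} rests on three lemmas. In this section we use the
objects of Section \ref{sc:common} for $L=\mf b$. Fix a cofinal Kurepa family $\mc K$ on
$L$, and let $\tau$ be the cofinality of $\langle[L]^{\omega},\subset\rangle$. Note that
$\tau\ge\mf b$.

\begin{lemma}\label{lm:list}
There are sets $K_i\in\mc K$ and functions $F_i:\omega\to[K_i^{<\omega}]^{<\omega}$, for
$i<\tau$, such that
\begin{enumerate}[(1)]
\item every countable subset of $L$ is contained in some $K_i$,
\item no $K_i$ is covered by finitely many sets $K_j$ with $j<i$,
\item if $a\subset\omega$ is infinite and $s_n\in T$ for $n\in a$, then for some $i$ we
have $s_n\in F_i(n)$ for infinitely many $n\in a$.
\end{enumerate}
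\end{lemma}

\begin{proof}
Fix a cofinal family $\mc C\subset[L]^\omega$ of size $\tau$, and for each $C\in\mc C$ an
enumeration $C^{<\omega}=\{s^C_k:k<\omega\}$. Fix an unbounded family
$\mc F\subset\omega^\omega$ of size $\mf b$ consisting of increasing functions. Write
$\mc C\times\mc F=\{(C_i,f_i):i<\tau\}$, and put
\[
F_i(n)=\{s^{C_i}_k:k\le f_i(n)\}.
\]

Suppose that $K_j$ has been chosen for $j<i$. There are fewer than $\tau$ finite unions
of these sets, so some countable subset of $L$ is contained in none of these unions.
Let $K_i\in\mc K$ contain both this set and $C_i$. This ensures (1) and (2).

For (3), take $C\in\mc C$ such that $s_n\in C^{<\omega}$ for all $n\in a$, say
$s_n=s^C_{g(n)}$. There is $f\in\mc F$ with $f(n)\ge g(n)$ for infinitely many $n\in a$.
Indeed, otherwise the function $n\mapsto g(\min(a\setm n))$ would dominate $\mc F$,
since the members of $\mc F$ are increasing. Take $i$ with $(C_i,f_i)=(C,f)$.
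\end{proof}

For $K\subset L$ put
\[
\widehat K=\omega\times(K^{<\omega}\setm\{\emptyset\}).
\]
Note that $\widehat K\cap\widehat{K'}=\widehat{K\cap K'}$. Call $S\subset\widehat L$
\emph{narrow} iff $\{s:(n,s)\in S\}$ is finite for each $n$.

\begin{klemma}\label{lm:coherent}
There are narrow sets $S_i\subset\widehat K_i$, for $i<\tau$, such that
\begin{enumerate}[(1)]
\item $S_i\cap\widehat K_j=^*S_j\cap\widehat K_i$ for all $i,j<\tau$,
\item if $s\in F_i(n)$, then $(n,s\cat\ell)\in S_i$ for some $\ell\in L$.
\end{enumerate}
\end{klemma}

\begin{proof}
We use recursion on $i$. Suppose that the sets $S_j$ for $j<i$ are given and satisfy (1)
among themselves. Since $\mc K$ is a Kurepa family, there is a finite or infinite
sequence $j_0,j_1,\dots$ of ordinals below $i$ (empty if $i=0$) such that
\[
\{K_i\cap K_j:j<i\}=\{K_i\cap K_{j_0},\,K_i\cap K_{j_1},\dots\}.
\]
Put $P_k=\widehat K_i\cap\widehat K_{j_k}$ and $Q_k=P_k\setm\bigcup_{l<k}P_l$, and let
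\[
S'=\bigcup_k\{(n,s)\in S_{j_k}\cap Q_k:n\ge k\}.
\]
Only the indices $k\le n$ contribute pairs with first coordinate $n$, so $S'$ is narrow.

Fix $k$. The set $P_k$ is the union of the finitely many sets $P_k\cap Q_l$ with
$l\le k$. For such an $l$ we have $S'\cap Q_l=^*S_{j_l}\cap Q_l$, because $S_{j_l}$ is
narrow. Moreover $P_k\cap Q_l\subset\widehat K_{j_k}\cap\widehat K_{j_l}$, so by the
inductive hypothesis $S_{j_l}$ and $S_{j_k}$ agree on $P_k\cap Q_l$ up to a finite set.
Therefore
\begin{equation}\label{eq:agree}
S'\cap P_k=^*S_{j_k}\cap P_k.
\end{equation}

By \ref{lm:list}(2), for each $n$ we can pick a label
$\ell_n\in K_i\setm\bigcup_{k\le n}K_{j_k}$. Let
\[
S''=\{(n,s\cat\ell_n):n\in\omega,\ s\in F_i(n)\},\qquad S_i=S'\cup S''.
\]
Then $S_i$ is a narrow subset of $\widehat K_i$ and (2) holds. If $(n,t)\in S''\cap P_k$,
then $\ell_n\in K_{j_k}$, so $n<k$. Thus $S''\cap P_k$ is finite for each $k$.

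Finally, let $j<i$, and choose $k$ with $K_i\cap K_j=K_i\cap K_{j_k}$. Then
$P_k=\widehat K_i\cap\widehat K_j\subset\widehat K_{j_k}\cap\widehat K_j$. Hence
\eqref{eq:agree} and the inductive hypothesis give
\[
S_i\cap\widehat K_j=S_i\cap P_k=^*S_{j_k}\cap P_k=^*S_j\cap P_k=S_j\cap\widehat K_i.\qedhere
\]
\end{proof}

For a narrow set $S$ put
\[
H(S)=\bigcup\{[n,s]:(n,s)\in S\}.
\]
This set meets each column in a compact open set, so it is clopen in $W$. It is disjoint
from $D$. Write $H_i=H(S_i)$. For $U,V\subset W$ write $U\approx V$ iff $U\triangle V$ is
contained in finitely many columns.

\begin{lemma}\label{lm:traces}
For all $i,j<\tau$ we have $H_i\cap H_j\approx H(S_i\cap\widehat K_j)$. Consequently,
\begin{enumerate}[(1)]
\item for fixed $i$, the sets $H_i\cap H_j$ with $j<\tau$ fall into countably many
$\approx$-classes,
\item if $K_i\subset K_j$, then $H_i\cap H_j\approx H_i$.
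\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{lm:coherent}(1), for all but finitely many $n$ the sets $S_i\cap\widehat K_j$ and
$S_j\cap\widehat K_i$ contain the same pairs with first coordinate $n$. Fix such an $n$.
Within the $n$th column we clearly have $H(S_i\cap\widehat K_j)\subset H_i\cap H_j$.

Conversely, let $w\in[n,s]\cap[n,t]$, where $(n,s)\in S_i$ and $(n,t)\in S_j$. One of $s$
and $t$ is an initial segment of the other; call it $u$. All entries of $u$ lie in
$K_i\cap K_j$. So $(n,u)$ belongs to $S_i\cap\widehat K_j$ or to $S_j\cap\widehat K_i$, and
hence to both. Thus $w\in[n,u]\subset H(S_i\cap\widehat K_j)$.

Now (1) follows because $S_i\cap\widehat K_j$ depends only on the trace $K_i\cap K_j$, and
(2) follows because $S_i\cap\widehat K_j=S_i$ if $K_i\subset K_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:kurepa}]
Let $\mc B$ be the algebra of subsets of $W$ generated by the compact open sets and the
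sets $H_i$. Identify each point of $W$ with the ultrafilter of those members of $\mc B$
that contain it. The trace of $\mc B$ on a column is the clopen algebra of that column.
So $W$ becomes a dense open subspace of the Stone space of $\mc B$, and it consists
exactly of the ultrafilters which contain a column. For $U\in\mc B$, the closure
$\overline U$ in the Stone space is the compact open set of ultrafilters containing $U$,
and $\overline U\cap W=U$. Let
\[
X=W\cup\bigcup_{i<\tau}\overline{H_i},\qquad Z=X\setm W.
\]
Being open in the Stone space, $X$ is locally compact and 0-dimensional. Every $z\in Z$
contains $W\setm(m\times Y)$ for all $m$. So if $U,V\in\mc B$ and $U\approx V$, then
$U\in z$ iff $V\in z$.

\smallskip
\noindent\textbf{Claim 1.} \emph{$X$ is first countable.}

We only need to consider a point $z\in Z$. Pick $i$ with $H_i\in z$. By
\ref{lm:traces}(1) there is a countable set $J\subset\tau$ such that each $H_i\cap H_j$ is
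$\approx$-equivalent to $H_i\cap H_{j'}$ for some $j'\in J$. Let $\mc B_i$ be the countable
subalgebra of $\mc B$ generated by the columns, $H_i$, and the sets $H_j$ with $j\in J$.

For every $U\in\mc B$ there is $V\in\mc B_i$ with $U\cap H_i\approx V\cap H_i$. Indeed,
this is true for the generators of $\mc B$, and it is preserved by the Boolean
operations. If $U\in z$, then for large enough $m$ the set
\[
(V\cap H_i)\setm(m\times Y)=(U\cap H_i)\setm(m\times Y)
\]
belongs to $z\cap\mc B_i$ and is contained in $U$. So the closures of the members of
$z\cap\mc B_i$ yield a countable neighborhood base at $z$.

\smallskip
\noindent\textbf{Claim 2.} \emph{$Z$ is $\omega$-bounded.}

Let $z_k\in Z$ and $H_{i_k}\in z_k$ for $k<\omega$. By \ref{lm:list}(1) there is $j$ with
$\bigcup_kK_{i_k}\subset K_j$. By \ref{lm:traces}(2) we have $H_j\in z_k$ for all $k$. So
all $z_k$ lie in the compact subset $\overline{H_j}\setm W$ of $Z$.

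\smallskip
\noindent\textbf{Claim 3.} \emph{$X$ is P-NC.}

We apply Lemma \ref{lm:criterion}. The open sets $\overline{H_i}$ cover $Z$ and are
disjoint from $D$, so \ref{lm:criterion}(a) holds. Given $\langle s_n:n\in a\rangle$, take
$i$ from \ref{lm:list}(3). By \ref{lm:coherent}(2), infinitely many of the sets $[n,s_n]$
meet the compact set $\overline{H_i}$. So they have a cluster point, and
\ref{lm:criterion}(b) holds.

\smallskip
Since $W$ is $\sigma$-compact, the proof is complete.
\end{proof}

\section{The least cardinality of a first countable P-NC space}\label{sc:size}

Theorem \ref{tm:C} is the case $\lambda=\kappa^{++}$ of the following result.

\begin{theorem}\label{tm:size}
Let $\kappa$ be measurable and let $\lambda>\kappa^+$ be regular. Then in some ccc
extension $\mf b=\kappa^+$, and every regular, feebly compact, first countable space of
cardinality less than $\lambda$ is countably compact.
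\end{theorem}

We shall use the following result from \cite[Section 12]{vD}.

\begin{theorem}\label{tm:vD}
A regular, feebly compact, first countable space of cardinality less than $\mf b$ is
countably compact.
\end{theorem}

Fix a $\kappa$-complete non-principal ultrafilter $\mc U$ on $\kappa$. For a ccc complete
Boolean algebra $B$, let $B^*=B^\kappa/\mc U$, and identify $B$ with its diagonal copy in
$B^*$. Given $B$-names $\dot x_i$, $i<\kappa$, for subsets of a fixed countable set $N$,
their \emph{average} is the $B^*$-name $\dot x$ with
\[
\bv{k\in\dot x}=\big\langle\bv{k\in\dot x_i}:i<\kappa\big\rangle/\mc U\qquad(k\in N).
\]
Every $B^*$-name for a subset of $N$ is equivalent to an average, and a $B$-name is
the average of a constant sequence. Functions in $\omega^\omega$, sequences of subsets of
$\omega$, and finite tuples of such objects are regarded as subsets of countable sets.
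The next lemma is due to Shelah \cite{Sh}; we include its short proof.

\begin{lemma}\label{lm:los}
The algebra $B^*$ is ccc and complete, and $B$ is a complete subalgebra of it. If
$\dot x$ is the average of the names $\dot x_i$, and $R\subset\mc P(N)$ is a Borel set
coded in the ground model, then
\[
\bv{\dot x\in R}=\big\langle\bv{\dot x_i\in R}:i<\kappa\big\rangle/\mc U.
\]
\end{lemma}

\begin{proof}
By the $\kappa$-completeness of $\mc U$, an antichain of size $\omega_1$ in $B^*$ would
give one in $B$ at almost every coordinate. By the same property, countable joins
exist in $B^*$ and are computed coordinatewise. A $\sigma$-complete ccc algebra is
complete, and the diagonal embedding preserves countable joins, hence all joins. The
formula follows by induction on the Borel code of $R$.
\end{proof}

For $F\subset\omega^\omega$, let $\mathbb D_F$ be the poset of pairs
$(s,E)\in\omega^{<\omega}\times[F]^{<\omega}$, where $(s',E')\le(s,E)$ iff $s'\supset s$,
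$E'\supset E$, and $s'(k)\ge f(k)$ whenever $f\in E$ and $|s|\le k<|s'|$. It is
$\sigma$-centered, and it adds a new real which dominates $F$. Let $\mathbb Q$ be the
finite support product of the posets $\mathbb D_F$ for all $F\in[\omega^\omega]^{\le\kappa}$.
Then $\mathbb Q$ is ccc.

We define an increasing chain $\langle B_\beta:\beta\le\lambda\rangle$ of complete Boolean
algebras, each a complete subalgebra of the later ones, as follows.
\begin{enumerate}[(i)]
\item $B_0$ adds Cohen reals $c_\eta\in\omega^\omega$ for $\eta<\kappa^+$.
\item If $\beta$ is even, then $B_{\beta+1}=B_\beta^*$.
\item If $\beta$ is odd, then $B_{\beta+1}$ is the completion of $B_\beta*\dot{\mathbb Q}$,
where $\dot{\mathbb Q}$ is defined in the extension by $B_\beta$.
\item If $\delta$ is a limit ordinal, then $B_\delta$ is the completion of
$\bigcup_{\beta<\delta}B_\beta$.
\end{enumerate}
All these algebras are ccc, by Lemma \ref{lm:los} and the Solovay--Tennenbaum theorem
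on direct limits \cite{ST}. Hence $B_\delta=\bigcup_{\beta<\delta}B_\beta$ whenever
$\cf(\delta)>\omega$.

\begin{lemma}\label{lm:unbounded}
For each $\beta\le\lambda$, the algebra $B_\beta$ forces that every $f\in\omega^\omega$
dominates at most $\kappa$ of the reals $c_\eta$.
\end{lemma}

\begin{proof}
Among any $\kappa^+$ non-zero elements of a ccc algebra, some condition forces that
$\kappa^+$ many belong to the generic filter. So the statement for $B_\beta$ is equivalent
to saying that for each $B_\beta$-name $\dot f$ for an element of $\omega^\omega$, the set
\[
I(\dot f)=\{\eta<\kappa^+:\bv{c_\eta\le^*\dot f}\ne0\}
\]
has size at most $\kappa$. We use induction on $\beta$. The case $\beta=0$ holds because
each real depends on only countably many $c_\eta$. Limits of uncountable cofinality
add no new reals.

If $\beta$ is even and $\dot f$ is the average of the $B_\beta$-names $\dot f_i$, then by
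Lemma \ref{lm:los} we may assume that each $\dot f_i$ names an element of $\omega^\omega$,
and we have $I(\dot f)\subset\bigcup_{i<\kappa}I(\dot f_i)$.

Let $\beta$ be odd, and work in an extension by $B_\beta$. A $\mathbb Q$-name $\dot f$ for
a real is equivalent to a name for the product of countably many factors, and this
product has size at most $\kappa$. If $|I(\dot f)|=\kappa^+$, then there are a single
condition $p$ of this product and $m<\omega$ such that
\[
p\Vdash\forall k\ge m\ \big(c_\eta(k)\le\dot f(k)\big)
\]
for $\kappa^+$ many $\eta$. Let $g(k)$ be the least value of $\dot f(k)$ forced by an
extension of $p$. Then $g$ dominates all these $c_\eta$, contrary to the inductive
hypothesis.

Finally, let $\cf(\delta)=\omega$, and let $\dot f$ be a $B_\delta$-name with
$|I(\dot f)|=\kappa^+$. Then there are $\beta<\delta$ and $m<\omega$ such that for
$\kappa^+$ many $\eta$ some non-zero $p_\eta\in B_\beta$ forces
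$c_\eta(k)\le\dot f(k)$ for all $k\ge m$. Take a generic filter $G_\beta\subset B_\beta$
containing $\kappa^+$ many of the $p_\eta$. In $V[G_\beta]$, let $g(k)$ be the least value
of $\dot f(k)$ forced by a condition of the quotient $B_\delta/G_\beta$. Then $g$ dominates
$c_\eta$ whenever $p_\eta\in G_\beta$, which again contradicts the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:size}]
Let $G\subset B_\lambda$ be generic, and write $G_\beta=G\cap B_\beta$. Every sequence of
fewer than $\lambda$ reals in $V[G]$ belongs to $V[G_\beta]$ for some $\beta<\lambda$. So
the steps (iii) ensure that $\mf b>\kappa$ and $\mf c\ge\lambda$ in $V[G]$. By Lemma
\ref{lm:unbounded} we have $\mf b=\kappa^+$.

Assume for a contradiction that in $V[G]$ there is a regular, feebly compact, first
countable space $X$ with $|X|<\lambda$ which is not countably compact.

The isolated points are dense in $X$. Otherwise there is a non-empty open set
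without isolated points. Inside it we can build non-empty open sets $U_s$ for
$s\in2^{<\omega}$ such that $U_{s\cat0}$ and $U_{s\cat1}$ are subsets of $U_s$ with disjoint
closures. By feeble compactness $\bigcap_n\overline{U_{x\restriction n}}\ne\emptyset$ for each
$x\in2^\omega$, so $|X|\ge\mf c\ge\lambda$, which is false.

By first countability, there is a countable set $N$ of isolated points whose closure
contains an infinite closed discrete subset of $X$. The regular closed set $\overline N$
is feebly compact and not countably compact. So we may assume that $X=\overline N$ and
$N=\omega$. By Theorem \ref{tm:vD} we can enumerate $X\setm\omega$ without repetitions as
$\{x_\zeta:\zeta<\theta\}$, where $\kappa<\theta<\lambda$.

For $\zeta<\theta$, let $\langle V_{\zeta,m}:m<\omega\rangle$ be the sequence of traces on
$\omega$ of a neighborhood base at $x_\zeta$, and let $a_\zeta\subset\omega$ be an infinite
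set converging to $x_\zeta$. Consider the Borel statement
\[
\varphi(a,\zeta):\quad a\text{ is infinite, and }a\cap V_{\zeta,m}\text{ is finite for some }m.
\]
As $X$ is Hausdorff, $\varphi(a_i,\zeta)$ holds whenever $i\ne\zeta$.

Choose an even $\beta<\lambda$ such that $\langle a_\zeta:\zeta<\theta\rangle$ and
$\langle V_{\zeta,m}:\zeta<\theta,\,m<\omega\rangle$ are in $V[G_\beta]$. Fix $B_\beta$-names for
them, and a condition $p\in G_\beta$ which forces $\varphi(\dot a_i,\zeta)$ for all distinct
$i,\zeta<\theta$. Let the $B_{\beta+1}$-name $\dot a$ be the average of
$\langle\dot a_i:i<\kappa\rangle$. Since $\mc U$ is non-principal, Lemma \ref{lm:los}
shows that $p$ forces $\varphi(\dot a,\zeta)$ for every $\zeta<\theta$. Thus in $V[G]$ the
set $a$ is an infinite set of isolated points of $X$ with no accumulation point. This
contradicts the feeble compactness of $X$.
\end{proof}

\section{Problems}

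The hypothesis of Theorem \ref{tm:kurepa} cannot simply be verified for all cardinals
in ZFC: Chang's conjecture
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ rules out cofinal
Kurepa families on sets of size at least $\aleph_\omega$, see \cite{JShS,Ny}. By Corollary
\ref{cor:B}, what remains of van Douwen's question is the following.

\begin{problem}
Assume that $\aleph_\omega<\mf b<\mf c$ and that there is no cofinal Kurepa family on
$\mf b$. Is there a first countable P-NC space with countable extent?
\end{problem}

Both of our constructions rely on having many disjoint open sets.

\begin{problem}
Can the spaces in Theorems \ref{tm:A} and \ref{tm:B} be made separable?
\end{problem}

Shelah \cite{Sh} also proved the consistency of $\mf d<\mf a$ without large cardinals,
using iterations along templates. This suggests our last question.

\begin{problem}
Can the measurable cardinal be removed from Theorem \ref{tm:C}? In particular, can the
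conclusion hold together with $\mf b=\omega_2$?
\end{problem}

\end{document}
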